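# Simultaneous prescription of the Neumann, Robin and Dirichlet spectra in a conformal class

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a compact manifold with boundary of dimension at least three, we determine exactly which triples of finite lists are the first Neumann, Robin and Dirichlet eigenvalues of a single metric in a given conformal class. Multiplicities are arbitrary, and the Robin parameter may have any sign. If the Robin parameter is positive somewhere, the Robin list, the Dirichlet list, the conformal class and the volume can be prescribed together. On surfaces we prescribe the conformal class, the area, and any positive Robin or Dirichlet list with multiplicities at most three.

## 1. Results

Let $(M,g)$ be a smooth compact connected Riemannian $n$-manifold with $\partial M\neq\emptyset$, and let $\rho\in C(\partial M,\mathbb R)$, $\rho\not\equiv0$. For a metric $G$, let $\lambda_k^N,\lambda_k^R,\lambda_k^D$ ($k\ge1$) be the Laplace eigenvalues for the boundary conditions $\partial_\nu u=0$, $\partial_\nu u+\rho u=0$ and $u=0$. In each case the first eigenvalue is simple.

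Fix $m\ge2$. A *list* is a real sequence $a_1<a_2\le\dots\le a_m$. A metric *realizes* a list, for a given boundary condition, if these are its first $m$ eigenvalues.

### Previous results

For $n\ge3$, Colin de Verdière [4] realized every list with $a_1=0$ for the closed and Neumann problems. Lohkamp [12] also prescribed the volume on closed manifolds. He and Wang [8] prescribed a Dirichlet list and the volume, and He [7] did so for strictly increasing lists on surfaces. Jammes [10] prescribed Steklov eigenvalues in a conformal class.

To my knowledge, the strongest results on the present problem are those of He and Wang [9]. For $\rho>0$ and $a_1>0$ they prescribe each of the following:

- a Robin list and the volume, without control of the conformal class ($n\ge3$);
- the multiplicities, but not the values, in a conformal class ($n\ge3$);
- a *strictly increasing* Robin or Dirichlet list and the volume, in a conformal class ($n\ge3$);
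- a strictly increasing Robin list and the area, without control of the conformal class ($n=2$).

They point out that their proof of the third result allows neither multiplicities nor surfaces.

For Euclidean domains, Chen, Long and Zhang recently prescribed Dirichlet multiplicities (not values) when $n\ge3$ [1], and found the maximal multiplicity of $\lambda_k$ when $n=2$ [2]. All these results treat one boundary condition at a time.

### New results

Call a triple of lists $(a^N,a^R,a^D)$ *admissible* if $a_1^N=0$ and, for all $k\le m$,
$$
a_k^N<a_k^D,\qquad a_k^R<a_k^D,\qquad
\begin{cases}a_k^N<a_k^R&\text{if }\rho\ge0,\\ a_k^R<a_k^N&\text{if }\rho\le0.\end{cases}
$$
If $\rho$ changes sign, no relation between $a^N$ and $a^R$ is imposed.

**Theorem A.** *Let $n\ge3$. A triple of lists is realized by one smooth metric in the conformal class $[g]$ if and only if it is admissible. More precisely, for every admissible triple:*

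1. *For all sufficiently small $V>0$, some smooth metric in $[g]$ of volume $V$ realizes $a^N$, $a^R$ and $a^D$.*
2. *For every $V>0$, some smooth metric on $M$ of volume $V$ realizes $a^N$, $a^R$ and $a^D$.*
3. *If $\rho$ is positive somewhere, then for every $V>0$ some smooth metric in $[g]$ of volume $V$ realizes $a^R$ and $a^D$.*

**Corollary.** *Let $n\ge3$ and let $\rho$ be positive somewhere. Let $a$ be any list, with $a_1>0$ if $\rho\ge0$. Then $a$ is realized as a Robin list in every conformal class and with every volume. The same holds for every Dirichlet list with $a_1>0$.*

Indeed, every such list is part of an admissible triple.

**Theorem B.** *Let $n=2$ and $V>0$. Let $a$ be a list with $a_1>0$ in which no value occurs more than three times. Then $a$ is the Dirichlet list of a smooth metric in $[g]$ of area $V$. If $\rho$ is positive somewhere, $a$ is also the Robin list of such a metric.*

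The Corollary and Theorem B contain all four results of [9] and remove both limitations noted there. Theorem A goes further, by determining the joint range of the three spectra.

The following restrictions cannot be dropped.

- By Korevaar [11], $\lambda_k^N\operatorname{Vol}^{2/n}$ is bounded on $[g]$. So a volume bound is needed in A(1).
- If $\rho\le0$, the same bound holds for $\lambda_k^R$. So A(3) needs its hypothesis on $\rho$.
- On a disc, $\lambda_2$ has multiplicity at most three for every metric, by the nodal argument of Cheng and Nadirashvili (see [13]). So "three" cannot be replaced by "four" in Theorem B.

**Methods and credit.** Degenerating to a finite model and applying Brouwer's theorem is Colin de Verdière's method [3, 4, 5]. Changing the boundary measure in a thin layer is used in [9, 10], and [9] also stores excess volume near a Dirichlet boundary. Fixed rooms and tubes with capacity-normalized coefficients appear in [1]. The cells used for A(2) are an elementary instance of the large-eigenvalue phenomenon of Colbois and Dodziuk [6].

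The main new ingredients are a network whose three spectral matrices can be varied independently (§3) and a multiscale configuration of discs (§5).

### Admissibility is necessary

The weak inequalities follow from min–max. Suppose two ordered forms $Q_1\le Q_2$ among the three have the same $k$-th eigenvalue $\lambda$. Choose $u\ne0$ in the span of the first $k$ eigenfunctions of $Q_2$, orthogonal to the first $k-1$ eigenfunctions of $Q_1$. Then
$$\lambda\|u\|^2\le Q_1(u)\le Q_2(u)\le\lambda\|u\|^2,$$
so $u$ is an eigenfunction of both problems.

Comparing the weak equations shows that $u$ is a Neumann eigenfunction whose trace vanishes on the nonempty open set $\{\rho\neq0\}$. Its extension by zero across this set solves the eigenvalue equation weakly. Unique continuation gives $u=0$, a contradiction.

## 2. Approximation tools

### 2.1. The matrix of an eigenvalue problem

A *problem* $\mathcal P=(\mathcal V,Q,\mathcal M,T)$ consists of:

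- a real Hilbert space $\mathcal V$;
- a compact quadratic form $\mathcal M\ge0$;
- a bounded quadratic form $Q$ such that $Q+\tau\mathcal M$ is coercive for some $\tau$;
- a linear map $T:\mathcal V\to\mathbb R^m$.

The spectral theorem gives eigenvalues $\lambda_k$, characterized by min–max, and $\mathcal M$-orthonormal eigenfunctions with $Q(\phi_k,\cdot)=\lambda_k\mathcal M(\phi_k,\cdot)$. We put $\lambda_k=\infty$ if $k>\operatorname{rank}\mathcal M$.

Call $\mathcal P$ *regular* if $\lambda_m<\lambda_{m+1}$ and the matrix $\Phi$ with columns $T\phi_1,\dots,T\phi_m$ is invertible. In that case define
$$A(\mathcal P)=U\operatorname{diag}(\lambda_1,\dots,\lambda_m)U^{\mathsf T},\qquad U=(\Phi\Phi^{\mathsf T})^{-1/2}\Phi\in O(m).$$
This symmetric matrix has spectrum $\lambda_1,\dots,\lambda_m$ and does not depend on the eigenbasis. It is unchanged if $Q$ and $\mathcal M$ are multiplied by the same positive constant.

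Write $\mathcal P_j\to\mathcal P$ if there are linear maps $\pi_j$ from $\mathcal V_j$ to a normed space containing $\mathcal V$ such that the following hold.

- **(C1)** $Q_j+\tau\mathcal M_j\ge0$ for a fixed $\tau$ and all large $j$.
- **(C2)** If $Q_j(u_j)$ and $\mathcal M_j(u_j)$ are bounded along a subsequence, then along a further subsequence
$$\pi_ju_j\to u\in\mathcal V,\quad T_ju_j\to Tu,\quad \mathcal M_j(u_j)\to\mathcal M(u),\quad \liminf Q_j(u_j)\ge Q(u).$$
- **(C3)** $\limsup\lambda_k(\mathcal P_j)\le\lambda_k(\mathcal P)$ for $k\le m$.

**Lemma 1.** *If $\mathcal P_j\to\mathcal P$ and $\mathcal P$ is regular, then $\mathcal P_j$ is regular for large $j$, and $A(\mathcal P_j)\to A(\mathcal P)$.*

*Proof.* Let $k\le m+1$, and suppose $\lambda_k(\mathcal P_j)$ is bounded along a subsequence. By (C1) and (C2), we may assume for $i\le k$ that $\lambda_i(\mathcal P_j)\to\ell_i$, $\pi_j\phi_{i,j}\to\phi_i$ and $T_j\phi_{i,j}\to T\phi_i$. Applying (C2) to linear combinations gives
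$$\mathcal M\Big(\sum t_i\phi_i\Big)=\sum t_i^2,\qquad Q\Big(\sum t_i\phi_i\Big)\le\sum\ell_it_i^2 .$$
Hence $\lambda_i(\mathcal P)\le\ell_i$. Therefore $\liminf\lambda_{m+1}(\mathcal P_j)\ge\lambda_{m+1}(\mathcal P)$, and by (C3) the first $m$ eigenvalues converge.

Take $k=m$. The $\phi_i$ are orthonormal and $Q(\phi_i)\le\lambda_i(\mathcal P)$, so by induction they are eigenfunctions. Thus every subsequence has a further subsequence along which $\Phi_j$ converges to a matrix $\Phi$ of $\mathcal P$. The lemma follows. ∎

Our problems will depend on a parameter $p$ in a closed Euclidean ball $P$. We say that families *converge* if $\mathcal P_{j,p_j}\to\mathcal P_p$ whenever $j\to\infty$ along a subsequence and $p_j\to p$. If the limit problems are regular, Lemma 1 and compactness show that the $\mathcal P_{j,p}$ are eventually all regular and that their matrices converge **uniformly on $P$**.

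We use Brouwer's theorem in the following form.

**(B)** *Let $P$ have centre $p_0$ and radius $r$. If $f$ is continuous and $|f(p)-p|\le r$ on $P$, then $f$ takes the value $p_0$.*

Indeed, $p\mapsto p_0+p-f(p)$ maps $P$ to itself.

### 2.2. Rough metrics

A *rough metric* is a pair $(G,b)$, where $G$ is a measurable metric with $C^{-1}g\le G\le Cg$ and $b:\partial M\to[C^{-1},C]$ is measurable. It is *conformal* if $G$ is a scalar multiple of $g$ at each point. Put
$$\mathcal M(u)=\int_Mu^2\,dV_G,\qquad \mathcal E(u)=\int_M|du|_G^2\,dV_G,\qquad \mathcal B(u)=\int_{\partial M}\rho\, b\,u^2\,d\sigma_g .$$
Problem $N$ is given by $\mathcal E$ on $H^1$, problem $R$ by $\mathcal E+\mathcal B$ on $H^1$, and problem $D$ by $\mathcal E$ on $H_0^1$. A smooth metric is identified with the pair $(G,\,d\sigma_G/d\sigma_g)$, which gives the usual problems.

If $\rho$ is positive somewhere, fix a small closed coordinate ball $\Gamma_*$ of $\partial M$ inside $\{\rho>0\}$. Problem $R^*$ is the restriction of $R$ to
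$$H^1_*=\{u\in H^1:u|_{\Gamma_*}=0\}.$$

A family $(G_p,b_p)_{p\in P}$ is *continuous* if $C$ is uniform and the family is continuous in $L^1$. We always use maps of the form $T_pu=(\int u\,\omega_{i,p}\,dV_g)_{i\le m}$, with $\omega_{i,p}\in L^2$ continuous in $p$. These maps are left unchanged in the next lemmas, where $\pi_j$ is the inclusion into $L^2(M,g)$.

**Lemma 2.** *If $(G_j,b_j)\to(G,b)$ in $L^1$ with uniform bounds, and $p_j\to p$, then each of the problems $N,R,D,R^*$ converges. In particular, $A$ is continuous along continuous regular families.*

*Proof.* The trace inequality $\int_{\partial M}u^2\le\varepsilon\|du\|_2^2+C_\varepsilon\|u\|_2^2$ gives $Q_j+\tau\mathcal M_j\ge c\|\cdot\|_{H^1}^2$. This gives (C1).

For (C2), use the compactness of the embedding and trace maps into $L^2$. For the energy, write $\mathcal E_j(u)=\int|S_j\,du|_g^2\,dV_g$, where $S_j\to S$ boundedly in measure. If $u_j\rightharpoonup u$ in $H^1$, then $S_j\,du_j\rightharpoonup S\,du$ in $L^2$, which gives lower semicontinuity.

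Condition (C3) follows from dominated convergence and min–max. ∎

**Lemma 3 (smoothing).** *For every continuous family $(G_p,b_p)$ there are continuous families of smooth metrics $G_{j,p}$, with $\operatorname{Vol}G_{j,p}=\operatorname{Vol}G_p$, whose problems $N,R,D$ converge to those of $(G_p,b_p)$. They can be taken conformal if the $G_p$ are.*

*Proof.* Mollify $G_p$ and $b_p$ using a fixed partition of unity. In the conformal case, mollify the conformal factor. This gives smooth $G'_{j,p}$ and $b_{j,p}$ with uniform bounds, converging in $L^1$ uniformly in $p$. Extend
$$f_{j,p}=\big(b_{j,p}\,d\sigma_g/d\sigma_{G'_{j,p}}\big)^{2/(n-1)}$$
to a collar, constantly along normals. Let $0\le\chi_j\le1$ be smooth, equal to $1$ on $\partial M$, and supported in the $1/j$-collar. The metric $(1+\chi_j(f_{j,p}-1))G'_{j,p}$ has boundary measure $b_{j,p}\,d\sigma_g$, uniform bounds, and the same $L^1$ limit.

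Finally, multiply by $(1+c_{j,p}\chi)^{2/n}$, where $\chi\ge0$ is a fixed nonzero interior bump function. The volume condition is linear in $c_{j,p}$. Its solution is continuous in $p$ and tends uniformly to $0$. Apply Lemma 2. ∎

**Lemma 4 (adding volume).** *Let $(G_p,b_p)$ be a continuous conformal family with $\operatorname{Vol}G_p<V$. There are continuous conformal families of rough metrics of volume exactly $V$ whose problems $R$ and $D$ converge, respectively, to the problems $R^*$ and $D$ of $(G_p,b_p)$.*

*Proof.* Let $\Sigma_\delta=\Gamma_*\times[0,\delta]$ in boundary normal coordinates. Replace $b_p$ by $\delta^{-1}$ on $\Gamma_*$. Replace $G_p$ by $h^2g$ on $\Sigma_\delta$, where the constant $h=h(\delta,p)$ makes the total volume $V$. Then $h^n\asymp\delta^{-1}$ uniformly as $\delta\to0$.

Since $h\ge1$ and $\rho>0$ on $\Gamma_*$, the trace inequality gives
$$(Q_\delta+\tau\mathcal M_\delta)(u)\ge c\Big(\|u\|_{H^1}^2+\delta^{-1}\int_{\Gamma_*}u^2\Big).$$
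This gives (C1). It also shows that a sequence as in (C2) has a weak $H^1$ limit point, which lies in $H^1_*$. The mass of such a sequence in the layer satisfies
$$h^n\int_{\Sigma_\delta}u^2\,dV_g\le C\Big(\int_{\Gamma_*}u^2+\delta\|du\|_2^2\Big)=O(\delta).$$
Discard the nonnegative contributions of $\Sigma_\delta$ and $\Gamma_*$ to $Q_\delta$. Then (C2) follows as in Lemma 2.

On a function vanishing near $\Gamma_*$, the forms are unchanged for small $\delta$. So (C3) follows once such functions are dense in $H_0^1$ and in $H^1_*$. The first case is clear. In the second, compose $u$ with diffeomorphisms close to the identity so that its trace vanishes on a larger boundary ball. A cutoff then splits it into an element of $H^1_0$ and a function vanishing near $\Gamma_*$. ∎

## 3. A network with three independent matrices

Fix an admissible triple.

**Lemma 5.** *For every list $a$, there are symmetric matrices with spectrum $a$ and strictly negative off-diagonal entries arbitrarily close to $\Lambda=\operatorname{diag}(a)$.*

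*Proof.* Let $S_{i1}=1=-S_{1i}$ for $i\ge2$, with all other entries of $S$ zero. The matrix
$$H=e^{\varepsilon S}\Lambda e^{-\varepsilon S}=\Lambda+\varepsilon[S,\Lambda]+\tfrac{\varepsilon^2}2[S,[S,\Lambda]]+O(\varepsilon^3)$$
is symmetric with spectrum $a$. For distinct $i,j\ge2$,
$$H_{i1}=-\varepsilon(a_i-a_1)+O(\varepsilon^2),\qquad H_{ij}=-\tfrac{\varepsilon^2}2(a_i+a_j-2a_1)+O(\varepsilon^3).$$
These entries are negative for small $\varepsilon>0$. ∎

### 3.1. The parameter ball

Let $\mathcal F=\{e_i\}\cup\{e_i+e_j:i<j\}\subset\mathbb R^m$. Every symmetric matrix can be written uniquely as $X=\sum_{f\in\mathcal F}X_f\,ff^{\mathsf T}$, with
$$X_{e_i+e_j}=X_{ij},\qquad X_{e_i}=X_{ii}-\sum_{j\ne i}X_{ij}.$$
Write $X\succ0$ if all $X_f>0$, and $X\succ Y$ if $X-Y\succ0$.

Use Lemma 5 to choose $H^N,H^R,H^D$ with spectra $a^N,a^R,a^D$. Choose them in the order $N,R,D$, or in the order $R,N,D$ if $\rho\le0$. Take each very close to its diagonal matrix, with off-diagonal entries smaller in modulus than those chosen before. Admissibility then gives
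$$X:=H^D-H^N\succ0,\qquad Y:=H^D-H^R\succ0 .$$
It also gives $X\succ Y$ if $\rho\ge0$, and $Y\succ X$ if $\rho\le0$. We can therefore fix $0<t_-<t_+$ with
$$t_+X\succ Y\succ t_-X, \tag{1}$$
where $t_+<1$ if $\rho\ge0$, $t_->1$ if $\rho\le0$, and $t_-<1<t_+$ if $\rho$ changes sign. In every case there are distinct points $q_\pm\in\partial M$ with
$$(1-t_\pm)\,\rho(q_\pm)>0. \tag{2}$$

Let $p_0$ be the triple consisting of the trace-free part of $H^N$, the matrix $H^R$ and the matrix $H^D$. Let $P$ be a closed ball of radius $r$ about $p_0$ in the space of triples $p=(p^N,p^R,p^D)$ of symmetric matrices with $\operatorname{tr}p^N=0$. Put
$$H^N(p)=p^N-\lambda_1(p^N)I,\qquad H^R(p)=p^R,\qquad H^D(p)=p^D .$$
Take $r$ so small that (1), and the negativity of all off-diagonal entries, persist on $P$. By Perron–Frobenius, $\ker H^N(p)$ is spanned by a unit vector $\psi(p)$ with positive entries, which is continuous in $p$. We now suppress $p$ from the notation.

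### 3.2. The network

By (1), the matrices
$$X^+=\frac{Y-t_-X}{t_+-t_-},\qquad X^-=\frac{t_+X-Y}{t_+-t_-}$$
satisfy $X^\pm\succ0$, $X^++X^-=X$ and $t_+X^++t_-X^-=Y$.

The network has *rooms* $i=1,\dots,m$ and *junctions* $\alpha$. Each junction carries a vector $v_\alpha\in\mathbb R^m$:

- For each $f\in\mathcal F$ and each sign, there is a junction of type $\pm$ with $v_\alpha=(X_f^\pm)^{1/2}f$.
- For each $i<j$, there is a junction of type $0$ with $v_\alpha=|H_{ij}^D|^{1/2}(e_i+e_j)$.

Define
$$c_{i\alpha}=\psi_i\,v_{\alpha,i}\langle v_\alpha,\psi\rangle,\qquad c_\alpha=\sum_ic_{i\alpha}=\langle v_\alpha,\psi\rangle^2 .$$
For $\alpha$ of type $\pm$, put $\beta_\alpha=c_\alpha(t_\pm^{-1}-1)$. The *edges* are the pairs $e=(i,\alpha)$ with $c_{i\alpha}>0$. The edge set does not depend on $p$.

For real values $x_i$ on rooms and $y_\alpha$ on junctions, set
$$z=T(x,y)=(\psi_ix_i)_i,\qquad \mathcal M_\infty=|z|^2,$$
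$$\mathcal E_\infty=\sum c_{i\alpha}(x_i-y_\alpha)^2,\qquad \mathcal B_\infty=\sum_{\alpha\text{ of type }\pm}\beta_\alpha y_\alpha^2 .$$
The network problem $N$ has form $\mathcal E_\infty$, and $R$ has form $\mathcal E_\infty+\mathcal B_\infty$. Problem $D$ is the restriction to the subspace where $y_\alpha=0$ for all junctions of type $\pm$.

**Lemma 6.** *These three problems are regular, and their matrices are exactly $H^N,H^R,H^D$.*

*Proof.* Each form is positive definite on $\{x=0\}$, because $c_\alpha>0$ and $c_\alpha+\beta_\alpha=c_\alpha/t_\pm>0$. So each becomes coercive after adding a multiple of $\mathcal M_\infty$. The problem is regular, and its matrix $\widetilde H^\bullet$ is that of the form in $z$ obtained by minimizing over $y$.

We have $\sum_ic_{i\alpha}x_i=c_\alpha^{1/2}\langle v_\alpha,z\rangle$. After minimization, junction $\alpha$ therefore contributes
$$\sum_ic_{i\alpha}x_i^2-t\,\langle v_\alpha,z\rangle^2 .$$
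For type $0$ we always have $t=1$. For type $\pm$ we have $t=1,\ t_\pm,\ 0$ in the problems $N,R,D$ respectively.

Hence $\widetilde H^D$ has the same off-diagonal entries as $H^D$, and
$$\widetilde H^N=\widetilde H^D-X,\qquad \widetilde H^R=\widetilde H^D-Y .$$
So the three differences $\widetilde H^\bullet-H^\bullet$ are one and the same diagonal matrix. Constants lie in the kernel of $\mathcal E_\infty$, so $\widetilde H^N\psi=0=H^N\psi$. Since all $\psi_i>0$, that diagonal matrix is zero. ∎

## 4. Proof of Theorem A

### 4.1. Placing the network in $M$

Join $q_-$ to $q_+$ by an embedded arc through the interior, transverse to $\partial M$. A thin neighbourhood of the arc is a coordinate box
$$\Omega=[-3,3]_s\times[0,1]_\xi\times[0,1]_\zeta\times[0,1]^{n-3},$$
which meets $\partial M$ exactly in the faces $s=\pm3$. By (2), we may assume $(1-t_\pm)\rho>0$ on these faces. When $\Gamma_*$ is needed, choose it disjoint from $\Omega$. After a conformal change of $g$, assume that $dV_g$ is Lebesgue measure on $\Omega$.

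Choose pairwise disjoint nondegenerate closed intervals $U_i,U_\alpha\subset(0,1)$. Omitting the factor $[0,1]^{n-3}$, define the *cells*
$$C_i=[-1,1]\times U_i\times[0,1],\qquad C_\alpha=J_\alpha\times[0,1]\times U_\alpha .$$
Here $J_\alpha=[2,3],\ [-3,-2],\ [2,\frac52]$ for types $+,-,0$ respectively.

For an edge $e=(i,\alpha)$, define the *tube* $\Theta_e=[1,2]\times U_i\times U_\alpha$, using $[-2,-1]$ instead of $[1,2]$ for type $-$. The tubes are pairwise disjoint. The tube $\Theta_e$ meets only the cells $C_i$ and $C_\alpha$, in its two ends.

Let $W$ be the union of all cells and tubes. For $\alpha$ of type $\pm$, put $\Gamma_\alpha=C_\alpha\cap\partial M$.

### 4.2. The metrics

Given $Z>0$ and a positive definite form $\gamma$ on $T^*M$, put
$$\theta=(Z^2\det\gamma)^{1/(n-2)},\qquad G=\theta\,\gamma^{-1}.$$
The determinant is taken relative to $g$. On $\Omega$ it equals the coordinate determinant. Then
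$$dV_G=Z\theta\,dV_g,\qquad |du|_G^2\,dV_G=Z\,\gamma(du,du)\,dV_g .$$

Let $\kappa_e>0$ be the infimum of $\int_{\Theta_e}|df|_g^2\,dV_g$ over $H^1$ functions equal to $0$ on the room end and $1$ on the junction end.

Let $K$ be large. Cut each cell into two equal halves in the $s$ direction. Let $\gamma_K[d]$ be the diagonal tensor on a cell whose diagonal entries are all $K$, with two exceptions: the $\xi\xi$ entry is $d$ on the first half, and the $\zeta\zeta$ entry is $d$ on the second half.

We use two constructions.

| | Conformal | Anisotropic |
|---|---|---|
| $Z$ | $K^{-n/2}$ | $V$ |
| $\gamma$ on $C_i$ | $K\theta_i^{(n-2)/n}g^{-1}$ | $\gamma_K[V^{-2}\theta_i^{n-2}K^{1-n}]$ |
| $\gamma$ on $C_\alpha$ | $K^{1/2}g^{-1}$ | $\gamma_K[K^{-n}]$ |
| $\gamma$ on $\Theta_e$ | $(c_e/\kappa_e)\,g^{-1}$ | $\operatorname{diag}(c_e/\lvert\Theta_e\rvert,K^{-1},\dots,K^{-1})$ |
| $\gamma$ on $M\setminus W$ | $K^{-n}g^{-1}$ | $K^{-n}g^{-1}$ |

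The constants $\theta_i$ are chosen last:
$$\theta_i=(1-\eta_K)\frac{\psi_i^2}{|C_i|},\qquad \eta_K=\int_{M\setminus\bigcup C_i}\theta\,dV_g .$$
In both constructions $\theta=\theta_i$ on $C_i$. Hence $\int\theta\,dV_g=1$, and **$\operatorname{Vol}G=Z$ exactly**. Uniformly in $p$, as $K\to\infty$,
$$\gamma\ge cK^{-n}g^{-1}\text{ on }M,\qquad \theta=o(1)\text{ on }W\setminus\textstyle\bigcup C_i,\qquad \theta=o(K^{-n})\text{ on }M\setminus W. \tag{3}$$
In particular $\eta_K\to0$.

Set
$$b=Z\beta_\alpha\Big/\int_{\Gamma_\alpha}\rho\,d\sigma_g\quad\text{on }\Gamma_\alpha,\qquad b=ZK^{-2n}\quad\text{elsewhere on }\partial M .$$
This weight is positive, because $\beta_\alpha$ has the sign of $1-t_\pm$.

For each $K$ we now have a continuous family of rough metrics. Let $\mathcal E_K,\mathcal B_K,\mathcal M_K$ be its forms divided by $Z$. Let $\bar u_\nu$ be the mean of $u$ on the cell $C_\nu$, and put
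$$\pi u=(\bar u_i,\bar u_\alpha),\qquad Tu=(\psi_i\bar u_i)_i .$$

**Proposition 7.** *In both constructions, the families of problems $N,R,D$ converge to the corresponding network problems as $K\to\infty$. The family $R^*$ converges to the network problem $R$.*

*Proof.* We work along sequences $K\to\infty$ and $p_K\to p$.

**Step 1: functions are almost constant on cells.** Let $F_\nu$ be the union of the two faces of $C_\nu$ on which $s$ is constant. We claim that
$$\|u-\bar u_\nu\|_{L^2(C_\nu)}^2+\|u-\bar u_\nu\|_{L^2(F_\nu)}^2\le CK^{-1/2}\mathcal E_K(u). \tag{4}$$
In the conformal construction this follows from the Poincaré and trace inequalities.

In the anisotropic construction, put $\varepsilon^2=\mathcal E_K(u)/K$, and let $\Pi_w$ denote averaging over the coordinate $w$ in the cell. These operators are commuting orthogonal projections. Since $\|\partial_su\|\le\varepsilon$, the function $u-\Pi_su$ is $O(\varepsilon)$ in both $L^2(C_\nu)$ and $L^2(F_\nu)$.

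For each coordinate $w\neq s$, we have $\|\partial_wu\|\le\varepsilon$ on at least one half of the cell. On that half $(1-\Pi_w)u$ is $O(\varepsilon)$ in $L^2$, and hence so is $(1-\Pi_w)\Pi_su$. The latter function is independent of $s$, so the bound holds on the whole cell. Telescoping over $w$ gives $\|\Pi_su-\bar u_\nu\|=O(\varepsilon)$, which proves (4).

**Step 2: compactness.** Suppose $(\mathcal E_K+\mathcal M_K)(u_K)$ is bounded. Then the room means are bounded, and $\partial_su_K$ is bounded in $L^2$ on each tube. Every junction lies on an edge. So (4) and integration along the tubes show that the junction means and $\|u_K\|_{L^2(W)}$ are bounded.

Pass to a subsequence with $\pi u_K\to(x,y)$. By (4), $u_K$ converges to the corresponding constant on each $C_\nu$ and each $F_\nu$. If $u_K\in H^1_0$, it follows that $y_\alpha=0$ for types $\pm$.

By (3), the bound on a room mean, and the Poincaré inequality on $M$,
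$$\|u_K\|_{H^1(M,g)}^2=O(K^n).$$
Hence $M\setminus W$ contributes $o(1)$ to $\mathcal M_K$, and $\partial M\setminus\bigcup\Gamma_\alpha$ contributes $O(K^{-n})$ to $\mathcal B_K$.

The energy on $\Theta_e$ has lower limit at least $c_e(x_i-y_\alpha)^2$. In the conformal construction this follows from weak compactness in $H^1(\Theta_e)$ and the definition of $\kappa_e$. In the anisotropic construction it is Cauchy–Schwarz for $\partial_su_K$. Thus
$$\mathcal M_K(u_K)\to\mathcal M_\infty(x,y),\quad \mathcal B_K(u_K)\to\mathcal B_\infty(x,y),\quad \liminf\mathcal E_K(u_K)\ge\mathcal E_\infty(x,y). \tag{5}$$

**Step 3: coercivity.** Choose $\tau$ so that $\mathcal E_\infty+\mathcal B_\infty+\tau\mathcal M_\infty$ is positive definite. We claim that, for some $c>0$ and all large $K$,
$$\mathcal E_K+\mathcal B_K+\tau\mathcal M_K\ge c\,(\mathcal E_K+\mathcal M_K). \tag{6}$$
Otherwise there is a subsequence with $(\mathcal E_K+\mathcal M_K)(u_K)=1$ along which the left side has upper limit at most $0$. By (5), the limit $(x,y)$ is zero. Then $\mathcal B_K(u_K)$ and $\mathcal M_K(u_K)$ tend to $0$, so the left side tends to $1$, a contradiction.

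Together, (5) and (6) give (C1) and (C2) for all four problems.

**Step 4: test functions.** Fix $\varepsilon>0$. On each tube choose a Lipschitz function $f_e$ equal to $0$ on the room end and $1$ on the junction end. In the anisotropic construction take it affine in $s$. In the conformal construction require $\int|df_e|_g^2\le(1+\varepsilon)\kappa_e$.

Given $(x,y)$, define $u$ on $W$ to be $x_i$ on $C_i$, $y_\alpha$ on $C_\alpha$, and $x_i+(y_\alpha-x_i)f_e$ on $\Theta_e$. This function is continuous on a finite union of coordinate boxes and Lipschitz on each, so it is Lipschitz on $W$. Extend it to a Lipschitz function on $M$, linearly in $(x,y)$ and independently of $K$. A cutoff makes the extension vanish on $\Gamma_*$ in problem $R^*$, and on $\partial M$ in problem $D$, without changing it on $W$.

On this finite-dimensional space we have $\mathcal M_K\to\mathcal M_\infty$ and $\mathcal B_K\to\mathcal B_\infty$, while $\mathcal E_K$ converges to a form bounded by $(1+\varepsilon)\mathcal E_\infty$. Min–max, followed by $\varepsilon\to0$, gives (C3). ∎

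### 4.3. Conclusion

**Parts (1) and (2).** By Proposition 7 and Lemma 6, for every sufficiently large real $K$ the map
$$f(p)=\big(\text{trace-free part of }A^N(p),\ A^R(p),\ A^D(p)\big)$$
is within $r/2$ of the identity on $P$. Fix such a $K$. Lemma 3 gives a family of smooth metrics of volume $Z$ for which $f$ is continuous and within $r$ of the identity.

By (B), $f(p)=p_0$ for some $p$. At this parameter, $A^R$ and $A^D$ have spectra $a^R$ and $a^D$. The matrices $A^N$ and $H^N(p_0)$ differ by a multiple of the identity, and both have lowest eigenvalue $0$. So they are equal, and $a^N$ is realized too.

The conformal construction gives every sufficiently small volume $K^{-n/2}$, which proves (1). The anisotropic construction proves (2).

**Part (3).** Use the conformal construction with $K$ large and $K^{-n/2}<V$. The map $p\mapsto(p^N,A^{R^*}(p),A^D(p))$ is within $r/2$ of the identity. Apply Lemma 4 and then Lemma 3. We obtain smooth metrics in $[g]$ of volume $V$ for which $p\mapsto(p^N,A^R(p),A^D(p))$ is continuous and within $r$ of the identity. Now (B) finishes the proof. ∎

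## 5. Proof of Theorem B

In dimension two the energy is conformally invariant, so we design the area measure instead.

For the Dirichlet statement, take $\rho=1$, $b=1$ and $Q=\mathcal E$ on $\mathcal V=H_0^1$. For the Robin statement, take $Q=\mathcal E+\mathcal B$ on $\mathcal V=H_*^1$, with a constant $b>0$ so small that $Q$ is coercive.

In an isothermal coordinate centred at an interior point, the Green kernel of $Q$ has the form
$$\frac1{2\pi}\Big(\log\frac1{|x-y|}+\mathcal R(x,y)\Big),$$
with $\mathcal R$ continuous near $(0,0)$. This follows by subtracting a cut-off logarithm and using interior regularity. After dilating the coordinate, we may assume $\mathcal R(0,0)=0$.

### 5.1. A model matrix

Let $\kappa_0>\dots>\kappa_q>0$ be the distinct values of $1/a_i$, and let $I_c=\{i:1/a_i=\kappa_c\}$. Then $I_0=\{1\}$ and $|I_c|\le3$. Let $\mathcal D$ be the space of symmetric matrices that are block diagonal for this partition.

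For symmetric $B$ near $\operatorname{diag}(1/a_i)$, define $F(B)\in\mathcal D$ by the Schur complements
$$F(B)_{cc}=B_{cc}-\kappa_cI-B_{c\hat c}(B_{\hat c\hat c}-\kappa_cI)^{-1}B_{\hat cc},$$
where $\hat c$ denotes the indices outside $I_c$. If $F(B)=0$, each $\kappa_c$ is an eigenvalue of multiplicity $|I_c|$, so $B$ has spectrum $(1/a_i)$. At $\operatorname{diag}(1/a_i)$, the map $F$ vanishes and its derivative is the projection onto $\mathcal D$.

Choose distinct $\ell_1,\dots,\ell_q\in(\kappa_0-\kappa_q,\kappa_0)$, and put $\ell_0=\infty$. Put $w_1=1$ and $w_i=\varepsilon$ for $i\ge2$. Prescribe the off-block entries
$$B^0_{ij}=w_iw_j\min(\ell_c,\ell_{c'})\qquad(i\in I_c,\ j\in I_{c'},\ c\ne c').$$
For small $\varepsilon>0$, the implicit function theorem supplies diagonal blocks such that $F(B^0)=0$ and $B^0\to\operatorname{diag}(1/a_i)$ as $\varepsilon\to0$. Moreover, $DF(B^0)|_{\mathcal D}$ is invertible.

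For $c\ge1$, all rows of $B^0_{c\hat c}$ are equal, and they have the form $\varepsilon\,(\ell_c,O(\varepsilon),\dots,O(\varepsilon))$. The equation $F(B^0)=0$ therefore gives
$$B^0_{cc}=\kappa_cI+\varepsilon^2s_c\mathbf 1\mathbf 1^{\mathsf T},\qquad s_c\longrightarrow\frac{\ell_c^2}{\kappa_0-\kappa_c}>\ell_c .$$
Put $d_{ij}=B^0_{ij}/(w_iw_j)$. Since $d_{11}\to\kappa_0$, we can fix $\varepsilon$ so small that
$$d_{11}>\ell_c,\qquad d_{ii}>s_c>\ell_c>0\qquad(c\ge1,\ i\in I_c). \tag{7}$$

### 5.2. The discs

Let $P\subset\mathcal D$ be a small closed ball of radius $r$ about $0$. For $c\ge1$, choose points $\xi_i(p)\in\mathbb C$, $i\in I_c$, continuously in $p$, such that
$$|\xi_i-\xi_j|=e^{-p_{ij}}\qquad(i\ne j\text{ in }I_c).$$
This is possible because $|I_c|\le3$ and any three numbers near $1$ are the side lengths of a triangle. It is the only use of the multiplicity bound.

For large $L$, let $D_i$ be the disc with centre $z_i$ and radius $r_i$, where
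$$z_1=0,\qquad z_i=e^{-L\ell_c}+e^{-Ls_c}\xi_i(p)\quad(i\in I_c,\ c\ge1),\qquad r_i=e^{-Ld_{ii}-p_{ii}+1/4}.$$
By (7), these discs are disjoint and shrink to $0$. Write $x=z_i+r_i\omega$ and $y=z_j+r_j\omega'$, with $\omega,\omega'$ in the unit disc $\mathbb D$. Then, uniformly,
$$\log\frac1{|x-y|}=Ld_{ij}+p_{ij}+\delta_{ij}\,k(\omega,\omega')+o(1),\qquad k(\omega,\omega')=\log\frac1{|\omega-\omega'|}-\frac14 . \tag{8}$$
To check (8), consider three cases.

- For $i,j$ in different blocks, $|x-y|=e^{-L\min(\ell_c,\ell_{c'})}(1+o(1))$.
- For $i\ne j$ in the same block, $|x-y|=e^{-Ls_c-p_{ij}}(1+o(1))$.
- For $i=j$, the formula is exact.

The kernel $k$ is square integrable. It has mean zero, because the logarithmic potential of normalized area on $\mathbb D$ equals $(1-|\omega|^2)/2$ in $\mathbb D$.

Let $\mu$ be the measure that spreads mass $2\pi w_i^2/L$ uniformly on each $D_i$. Consider the problem with form $Q$ and
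$$\mathcal M(u)=\int u^2\,d\mu,\qquad Tu=\Big(\mu(D_i)^{-1/2}\int_{D_i}u\,d\mu\Big)_i .$$

**Lemma 8.** *For large $L$ this problem is regular. Uniformly in $p$, its matrix satisfies*
$$A^{-1}=B^0+L^{-1}\hat p+o(L^{-1}),\qquad \hat p_{ij}=w_iw_jp_{ij}.$$

*Proof.* The numbers $1/\lambda_k$ are the nonzero eigenvalues of the Green operator $\mathcal K$ on $L^2(\mu)$, with the same eigenfunctions. Identify $L^2(\mu)$ unitarily with $\bigoplus_iL^2(\mathbb D)$, using normalized area on $\mathbb D$. Then $T$ becomes the orthogonal projection $\Pi$ onto the space $\mathbb R^m$ of componentwise constant functions.

By (8) and $\mathcal R(0,0)=0$, the kernel of $\mathcal K$ is
$$B^0_{ij}+L^{-1}\big(\hat p_{ij}+\delta_{ij}w_i^2k(\omega,\omega')\big)+o(L^{-1}).$$
Hence, in operator norm,
$$\mathcal K=B^0\Pi+O(L^{-1}),\qquad \Pi\mathcal K\Pi=B^0+L^{-1}\hat p+o(L^{-1}).$$
So the top $m$ eigenvalues of $\mathcal K$ tend to $1/a_i$, and the others are $O(L^{-1})$.

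For $i\le m$ we have $(1-\Pi)\phi_i=\lambda_i(1-\Pi)\mathcal K\phi_i=O(L^{-1})$. Also $\Pi\mathcal K(1-\Pi)=O(L^{-1})$. It follows that
$$\Phi^{\mathsf T}\Phi=I+O(L^{-2}),\qquad (\Pi\mathcal K\Pi)\Phi=\Phi\operatorname{diag}(\lambda_i^{-1})+O(L^{-2}).$$
Thus the problem is regular, $U=\Phi+O(L^{-2})$, and $A^{-1}=\Pi\mathcal K\Pi+O(L^{-2})$. ∎

### 5.3. Conclusion

The map $Jp=DF(B^0)\hat p$ is a linear automorphism of $\mathcal D$. By Lemma 8 and $F(B^0)=0$,
$$f(p):=L\,J^{-1}F\big(A(p)^{-1}\big)\longrightarrow p$$
uniformly on $P$. Fix $L$ so large that $|f(p)-p|<r/2$ and $\mu(M)<V$.

Consider the continuous family of conformal rough metrics $\big((d\mu/dV_g+\delta)g,\ b\big)$. Its problem $D$, respectively $R^*$, has the form $Q$ and the mass $\int u^2\,d\mu+\delta\int u^2\,dV_g$. As $\delta\to0$, this family converges to that of Lemma 8. Indeed, $Q$ is fixed and coercive, and the densities converge boundedly in $L^1$, so the proof of Lemma 2 applies.

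Fix a small $\delta$, then apply Lemma 4 and Lemma 3. We obtain a continuous family of smooth metrics in $[g]$ of area $V$. Their Dirichlet, respectively Robin, matrices are uniformly as close as we wish to $A(p)$. So the corresponding map $f$ is continuous and within $r$ of the identity.

By (B), the matrix $A$ of one of these metrics satisfies $F(A^{-1})=0$. The first $m$ eigenvalues of that metric are $a_1,\dots,a_m$. ∎
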